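# The graph minor structure theorem fails for butterfly minors

Claude

*Autonomous unpublished manuscript*

**Abstract.** The grid theorem and the flat wall theorem both have directed analogues. The next goal has been a directed structure theorem, describing digraphs without a given butterfly minor by a surface, apex vertices and vortices. Hatzel, Kawarabayashi, Kreutzer and Wiederrecht recently proposed the cross-row grid as the digraph to exclude.

We show that such a theorem is false. We construct Eulerian digraphs with in- and out-degrees at most two that exclude both the bidirected $K_4$ and the cross-row grid of order four. Their directed separations of small order cut off only few vertices, and they are embedded with arbitrarily large face-width in surfaces of arbitrarily large genus. Bounded genus, apex sets and vortices cannot describe them.

Choosing other digraphs to exclude does not help. If excluding finitely many digraphs forces such a structure, then one of them has only projective-planar strong components.

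## 1 Introduction

Robertson and Seymour [16] proved that graphs excluding a minor are assembled, along separations of bounded order, from pieces that nearly embed in a surface of bounded genus. The core of their theorem is local. Given a large wall, one deletes boundedly many apex vertices and draws the rest in the surface, up to small separations and boundedly many vortices of bounded depth. Conversely, this structure excludes some clique, so it is necessary and sufficient up to the choice of parameters.

Several steps of this theory have been carried over to digraphs. Kawarabayashi and Kreutzer [8] proved the directed grid theorem; see [2] for a polynomial bound. Giannopoulou, Kawarabayashi, Kreutzer and Kwon proved directed flat wall theorems [4] and a decomposition that distinguishes the directed tangles [5]. The missing step is a description of a digraph relative to one wall or tangle.

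It has been unclear which digraph to exclude in that step. Excluding a clique leaves rows of crosses in the wall. Excluding a transitive tournament removes them, but a transitive tournament is acyclic, so the resulting structure cannot be sufficient. For this reason Hatzel, Kawarabayashi, Kreutzer and Wiederrecht [6] introduced the strongly connected *cross-row grid*. They proved a flat wall theorem for it and proposed this as the basis of a structure theorem.

We prove that the missing step fails for cliques of order at least four, for cross-row grids of order at least four, and for every digraph with a strong component that is not projective-planar. As a consequence, no choice of finitely many excluded digraphs makes the structure both necessary and sufficient.

The paper [6] does not formulate the intended structure theorem, so we have to fix a meaning. We refute two permissive versions. The first weakens the undirected local structure theorem. The second uses an embedded skeleton, as in [4, 6], and allows *every* face to be a vortex. The examples also have the properties listed in the abstract, which depend on neither definition.

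The construction is a long directed tube with many cross-caps. A directed path can travel along the tube only by spiralling around it. Many disjoint paths do so in either direction, so the tube is highly connected. However, no directed cycle winds around it more than twice. A strongly connected butterfly minor of bounded size comes from a connected union of boundedly many cycles, so it sees only one cross-cap. Thus strong connectivity, which was required for sufficiency, destroys necessity.

The closest earlier examples are the walls with cross-rows of [4, 6], whose crosses are local. A single cross-cap in our tube resembles the Escher wall [14]. Excluding butterfly minors by weighting cycles goes back to Seymour and Thomassen [17]; see also Berger, Carter and Seymour [1]. Our use of fat minors [3] is close to Lee's argument for region intersection graphs [10].

## 2 Preliminaries

We write $[n]=\{1,\dots,n\}$, and $\triangle$ denotes symmetric difference.

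**Digraphs.** Digraphs are finite and have no loops or parallel edges. Distance, connectedness, minors and embeddings refer to the underlying graph unless we say otherwise. The digraph $\overleftrightarrow{K}_t$ has $t$ vertices and all possible edges.

For a vertex set $X$, let $\delta(X)$ be the set of edges with exactly one end in $X$. A digraph is *Eulerian* if in-degree equals out-degree at every vertex. In that case exactly half of the edges of $\delta(X)$ leave $X$.

**Paths.** For a vertex set $N$, an *$N$-path* is a directed path with at least one edge whose ends, and no other vertices, lie in $N$. For an edge set $F$, a path is *$F$-odd* if it has an odd number of edges in $F$.

**Butterfly minors.** An edge may be *butterfly contracted* if it is the only edge leaving its tail or the only edge entering its head. A *butterfly minor* is obtained by such contractions and by deleting vertices and edges.

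**Directed separations.** A *directed separation* is a pair $(X,Y)$ of sets covering the vertices such that no edge goes from $X\setminus Y$ to $Y\setminus X$. Its *order* is $|X\cap Y|$.

**Surfaces.** Surfaces are closed and connected, and $S_p$ is the sphere with $p$ cross-caps. A graph is *projective-planar* if it embeds in $S_1$. The *face-width* of an embedded graph is the least number of times that a non-contractible closed curve meets it. A *surface minor* is a minor whose deletions and contractions are performed in the surface, up to homeomorphism. See [12] for background.

**Fat models.** An *$f$-fat model* of $K_n$ consists of connected subgraphs $B_i$ for $i\in[n]$ and $P_{ij}$ for $i<j$, called its *parts*. Each $P_{ij}$ meets $B_i$ and $B_j$. Apart from these pairs, any two parts are at distance more than $f$.

## 3 The directed wall and the cross-row grid

The *cylindrical grid* of order $z$ has disjoint directed cycles $C_1,\dots,C_z$ of length $2z$ and $2z$ disjoint directed paths with $z$ vertices each. Every path meets every cycle once, and the paths occur in the same cyclic order on all cycles. They run alternately from $C_1$ to $C_z$ and from $C_z$ to $C_1$. In a *cylindrical wall* each path shares an edge with each cycle instead, and edges may be subdivided.

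Take two consecutive paths of the cylindrical grid of order $t$, with vertices $a_j$ and $a'_j$ on $C_j$, where $(a_j,a'_j)$ is an edge. The *cross-row grid* $CR_t$ of [6] arises by adding the edges $(a_j,a'_{j+1})$ and $(a_{j+1},a'_j)$ for all $j<t$.

**Lemma 3.1.** *For $t\ge4$, the digraph $CR_t$ is strongly connected and not projective-planar.*

*Proof.* The cylindrical grid is strongly connected. The vertices $a_1,a_2,a'_1,a'_2$ are pairwise adjacent. The remaining vertices of $C_1\cup C_2$ induce a connected subgraph adjacent to all four, which gives a $K_5$ minor. The cycles $C_3$ and $C_4$ give a second one, disjoint from the first. Two disjoint non-planar graphs do not embed together in $S_1$. ∎

The flat wall theorems of [4, 6] describe one subwall. Our examples do not contradict them. They show that such a description cannot be extended to the whole digraph.

## 4 The twisted tube

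**Definition 4.1 (Twisted tube).** Let $p\ge1$, and let $b,\ell,c$ be positive even integers with $\ell\ge4b$ and $c\ge4$. Put $h=(p+1)\ell$. For $i\in[p]$, the *$i$-th band* is the interval $I_i=[i\ell-b,\,i\ell+b]$. Let $\sigma(x)=2i\ell-x$ for $x\in I_i$, and let $\sigma(x)=x$ outside the bands.

The vertices of $T=T(p,b,\ell,c)$ are the pairs $(x,j)$ with $0\le x<h$, $0\le j<c$ and $x\equiv j\pmod 2$. We call $x$ the *height* and $j$ the *time*. For each vertex $(x,j)$ and each $y=x\pm1$ with $0\le y<h$ there is an edge
$$(x,j)\to(y,j+1)\quad\text{if }j<c-1,\qquad\qquad (x,j)\to(\sigma(y),0)\quad\text{if }j=c-1.$$

The vertices of time $0$ form the *seam*. Let $T^-$ be $T$ without the edges entering the seam. Let $E_i$ be the set of the $2b+2$ edges entering the seam at a height in $I_i$, and put $E_J=\bigcup_{i\in J}E_i$.

The digraph $T$ is Eulerian, and all in- and out-degrees are at most two. Every closed directed walk has length divisible by $c$.

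We fix an embedding of $T$ in $S_p$. With $\sigma$ replaced by the identity, the digraph is drawn on a cylinder, whose ends we cap with discs. For each $i$, cut along the segment just before the seam between heights $i\ell-b-1$ and $i\ell+b+1$. Glue its two sides together again, reversing the heights. This inserts a cross-cap, and exactly the edges of $E_i$ pass through it.

### 4.1 Butterfly minors of the tube

**Lemma 4.2.** *Every directed cycle of $T$ meets the seam once or twice.*

*Proof.* Let the cycle meet the seam at heights $y_1<\dots<y_m$. Clearly $m\ge1$. The cycle splits into $m$ walks of length $c$. Let the walk starting at height $y_i$ end at height $\sigma(z_i)$, so that it would end at $z_i$ without the twist.

At equal times, the heights of two of these walks differ by a non-zero even number. Without the twist, this difference changes by at most two in each step, so it keeps its sign. Hence $z_1<\dots<z_m$.

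Partition the heights into *blocks*, namely the bands and the remaining single heights. Blocks are intervals preserved by $\sigma$, and $\{z_1,\dots,z_m\}=\sigma(\{y_1,\dots,y_m\})$. Thus every block contains equally many $y_i$ and $z_i$, and so $y_i$ and $z_i$ lie in the same block.

It follows that the permutation $y_i\mapsto\sigma(z_i)$ reverses the order of the $y_i$ within each block. It is therefore an involution. It is also a cyclic permutation of $m$ elements, so $m\le2$. ∎

We need to lift cycles through a contraction. Suppose that $e=(u,v)$ is the only edge leaving $u$, and that it is contracted. A directed cycle through the new vertex lifts to a directed cycle through $v$. The lift uses $e$ exactly when it enters $u$. All other directed cycles are unchanged. The case in which $e$ is the only edge entering $v$ is symmetric.

**Lemma 4.3.** *The digraph $\overleftrightarrow{K}_4$ is not a butterfly minor of $T$.*

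*Proof.* Call an integer weighting of the edges *good* if every directed cycle has weight $1$ or $2$. Give weight $1$ to the edges entering the seam and $0$ to all others. This weighting is good by Lemma 4.2.

Having a good weighting is preserved by deletions. It is also preserved by the contraction above: add the weight of $e$ to every edge entering $u$, so that each cycle gets the weight of its lift.

Suppose that $\overleftrightarrow{K}_4$ has a good weighting. A directed $4$-cycle and its reverse have total weight at most $4$, and together they consist of four $2$-cycles. Hence every $4$-cycle has weight $2$ and every $2$-cycle has weight $1$.

The cycles $1234$, $2314$ and $3124$ together use each edge of the triangle $123$ twice, and each edge incident with vertex $4$ once. If the triangle has weight $\omega$, then $6=2\omega+3$. This is impossible. ∎

**Lemma 4.4.** *If $\ell\ge4cm+6$, then every strongly connected butterfly minor $H$ of $T$ with at most $m$ edges is projective-planar.*

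*Proof.* We may assume that $H$ has an edge. Then $H$ is a connected union of at most $m$ directed cycles. Lift these cycles through the operations that produce $H$ from $T$.

In each step, intersecting cycles have intersecting lifts. Moreover, the union of the cycles is a butterfly minor of the union of their lifts. Indeed, if some lift uses $e$, then $e$ can still be contracted, and otherwise no lift contains $u$.

So $H$ is a butterfly minor of a connected subgraph $T'\subseteq T$ that is a union of at most $m$ directed cycles. By Lemma 4.2, $T'$ has at most $2cm$ edges.

Suppose that $T'$ meets two different sets $E_i$. Take a shortest path in $T'$ between ends of edges from two different such sets. It has no edge in $E_{[p]}$, so each of its edges changes the height by one. Its length is therefore at least $\ell-2b-2\ge\ell/2-2>2cm$, a contradiction.

Thus $T'$ passes through at most one cross-cap. It is projective-planar, and so is its minor $H$. ∎

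### 4.2 Connectivity of the tube

**Lemma 4.5.** *Let $c,h>2s$, and let $X\subseteq V(T)$.*

1. *If $\delta(X)$ contains at most $s$ edges of $T^-$, then $X$ or its complement has at most $2s^2$ vertices.*
2. *If $2b+2>s+8s^2$, then $|E_J\triangle\delta(X)|>s$ for every non-empty $J\subseteq[p]$.*

*Proof.* The vertices of heights $2a$ and $2a+1$ form a path in $T^-$, which we call a *row*. The vertices of times $2a$ and $2a+1$ form an undirected path in $T^-$, which we call a *column*. The rows partition $V(T)$, and so do the columns. Each row shares exactly two vertices with each column.

For (1), at most $s$ rows and at most $s$ columns have an edge in $\delta(X)$. At least one row and one column do not. All such unbroken rows and columns lie on the same side of the cut. Every vertex on the other side lies in a broken row and a broken column, so there are at most $2s^2$ of them.

For (2), suppose that $|E_J\triangle\delta(X)|\le s$. Since $E_J$ avoids $T^-$, part (1) applies and gives $|\delta(X)|\le8s^2$. Then $2b+2\le|E_J|\le s+8s^2$, a contradiction. ∎

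The next lemma is applied both to $T$ and to a subgraph constructed later.

**Lemma 4.6.** *Let $G\subseteq T$, and let $w,q$ be integers with the following properties.*

- *(a) Whenever $\delta(X)$ contains at most $4w$ edges of $G$, the set $X$ or its complement contains at most $q$ vertices of $G$.*
- *(b) Every set $E_J\triangle\delta(X)$ with $J\ne\emptyset$ contains more than $4w+4q$ edges of $G$.*

*Then $G$ has face-width greater than $w$ in $S_p$.*

*Proof.* We consider simple closed curves that avoid $V(T)$ and cross edges transversally. For such a curve $\zeta$, let $F(\zeta)$ be the set of edges that it crosses an odd number of times.

The $\mathbb Z_2$-homology class of a closed curve in $S_p$ records which cross-caps it passes an odd number of times. The intersection form is the standard inner product in these coordinates. If $\zeta$ is non-separating, its class is a non-empty set $J$. Then $F(\zeta)\triangle E_J$ meets every cycle of the underlying graph evenly, so it is a cut. By (b), a non-separating curve crosses more than $4w+4q$ edges of $G$.

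Now suppose that a non-contractible curve meets $G$ at most $w$ times. Push it off the vertices and pass to a non-contractible simple loop in it. We obtain a curve $\zeta$ with at most $4w$ crossings with $G$. By the previous paragraph, $\zeta$ is separating.

By (a), one side of $\zeta$ contains at most $q$ vertices of $G$. So at most $4w+4q$ edges of $G$ meet that side. The side is not a disc, and hence it contains a non-separating curve. This is a contradiction. ∎

**Lemma 4.7.** *If $b$ and $c$ are sufficiently large in terms of $z$, then the following hold.*

1. *The face-width of $T$ is greater than $z$.*
2. *Every directed separation $(X,Y)$ of order $s\le z$ satisfies $\min\{|X\setminus Y|,|Y\setminus X|\}\le32s^2$.*
3. *The digraph $T$ contains a cylindrical wall $W$ of order $z$. If $c\ge4h$, then every vertex of $T$ lies on a directed cycle meeting $W$.*

*Proof.* Note that $h\ge8b$. Part (1) follows from Lemmas 4.5 and 4.6 with $w=z$ and $q=32z^2$.

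For (2), at most $2s$ edges leave $X\setminus Y$. As $T$ is Eulerian, $|\delta(X\setminus Y)|\le4s$, and Lemma 4.5 applies.

For (3), the lowest $z$ rows lie below the first band and close up to directed cycles. Choose $2z$ straight diagonal paths in disjoint time intervals, running alternately from height $0$ to height $2z-1$ and back. Each shares one edge with each of the cycles. This gives $W$, which contains all vertices of height $0$.

Now let $c\ge4h$. In $T^-$, any vertex reaches any vertex at least $2h-1$ time steps later by a path through height $0$. Let $v$ have time $j$.

If $j\le c/2$, choose a seam vertex $u$ that reaches $v$ in $T^-$. Join $v$ through height $0$ to an in-neighbour of $u$. If $j>c/2$, follow edges from $v$ to the first seam vertex $u$, and join $u$ through height $0$ to $v$. In both cases we obtain a closed directed walk of length $c$, which is a cycle. ∎

## 5 Drawings and layouts

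There is no two-paths theorem for digraphs, so one should not demand a drawing of every edge. We only record where directed paths between drawn vertices may go.

**Definition 5.1 (Layout).** Let $k\ge1$. A *$k$-layout* of a digraph $D$ consists of

- a set $A$ of at most $k$ *apex vertices*;
- a surface $\Sigma$ of Euler genus at most $k$;
- a set $N\subseteq V(D)\setminus A$ of *nodes*, identified with distinct points of $\Sigma$;
- finitely many closed discs in $\Sigma$, the *cells*, which meet each other only in nodes and have no nodes in their interiors; and
- an assignment of every $N$-path of $D-A$ to a cell containing both of its ends.

Every cell must have *depth* at most $k$. This means that, for any two disjoint segments of its boundary, at most $k$ pairwise disjoint paths assigned to it start in the first segment and end in the second.

Two paths assigned to the same cell *interlace* if their four ends are distinct and alternate on its boundary.

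**Definition 5.2 (Flat and rigid layouts).** A $k$-layout is *flat* if, in all but at most $k$ cells, any two interlacing paths are at distance at most $k$ in $D$. The exceptional cells are its *vortices*.

A $k$-layout is *rigid* if $N$ is the vertex set of a subgraph $G\subseteq D-A$, the *skeleton*, with the following properties. The skeleton is embedded in $\Sigma$, every face is a disc bounded by a cycle, and the cells are the faces, shrunk slightly away from the edges. There is no restriction on interlacing paths.

**Definition 5.3.** A class of digraphs *has a structure theorem* if there is $k$ such that for every $r$ there is $z$ with the following property. Every digraph in the class that contains a cylindrical wall of order $z$ has a flat or rigid $k$-layout with at least $r$ nodes.

For undirected graphs excluding a minor, the local structure theorem [9, 16] provides flat layouts with these quantifiers. Our definition asks for less in several respects:

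- Only directed paths are constrained, and a vertex outside $N$ may serve several cells.
- Cells may have any number of nodes.
- Arbitrarily many local crosses, such as those of a cross-row, are tolerated.
- The nodes need not be related to the given wall.

Rigid layouts follow the skeletons of [6], with the requirement from [4] that the ends of a path lie on a common face. Since they put no condition on crosses, it does not matter how one defines a cross-free face.

## 6 Failure of the structure theorem

We can now state the main result.

**Theorem 6.1.** *Let $\mathcal H$ be a finite set of digraphs. Suppose that each member contains $\overleftrightarrow{K}_4$ as a butterfly minor or has a strong component that is not projective-planar. For every $k$ there are $r$ and $p>k$ such that, for every $z$, some digraph $D$ has the following properties.*

1. *No member of $\mathcal H$ is a butterfly minor of $D$.*
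2. *The digraph $D$ is Eulerian with in- and out-degrees at most two, and it contains a cylindrical wall $W$ of order $z$. Every directed separation of order $s\le z$ has a side with at most $32s^2$ vertices outside the separator.*
3. *The digraph $D$ embeds in $S_p$ with face-width greater than $z$.*
4. *There is no flat and no rigid $k$-layout of $D$ with at least $r$ nodes.*

*If $\mathcal H=\{\overleftrightarrow{K}_4\}$, we may also require that every vertex of $D$ lies on a directed cycle meeting $W$.*

By Lemma 3.1, the theorem applies to $\mathcal H=\{\overleftrightarrow{K}_4,CR_t\}$ for every $t\ge4$.

**Corollary 6.2.** *Let $\mathcal H$ be a finite set of digraphs. If the digraphs with no butterfly minor in $\mathcal H$ have a structure theorem, then some $H\in\mathcal H$ has only projective-planar strong components.*

Such an $H$ already has the structure in a very strong form. Each of its strong components has a flat $1$-layout with all of its vertices as nodes, and without apices or vortices. So the structure cannot certify that $H$ is absent. In particular, no sequence $H_1,H_2,\dots$ of digraphs plays the role that cliques play in the undirected theorem.

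### 6.1 Selected results from [7, 13, 15]

**Theorem 6.3 (Robertson and Seymour [15]; see [12, Section 5.9]).** *For every graph $H$ embedded in a surface $S$ other than the sphere, there is $w$ such that every graph embedded in $S$ with face-width greater than $w$ contains $H$ as a surface minor.*

**Corollary 6.4.** *If $K_n$ embeds in $S_p$, then for every $f$ there is $w$ such that every graph embedded in $S_p$ with face-width greater than $w$ has an $f$-fat model of $K_n$.*

*Proof.* Draw $K_n$ in $S_p$. Let $P_{ij}$ be the middle third of the edge $ij$, and let $B_i$ be the star formed by the thirds incident with $i$. Around each part draw $f$ disjoint nested closed curves, in a disc that avoids the parts disjoint from it. Place vertices at all intersections, and add edges to make the embedding cellular. Apply Theorem 6.3 to the resulting graph.

The parts lift to connected subgraphs. The curves around a part lift to $f$ disjoint cycles, each separating it from the parts that it did not meet. A path between two such parts meets all of these cycles. ∎

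**Theorem 6.5 (Joret and Wood [7]).** *Let a graph be embedded in a surface of Euler genus at most $k$. Take at most $k$ disjoint closed discs that meet it only in vertices on their boundaries. For each disc, list these vertices in order as $v_1,\dots,v_m$. Add edges among them so that, for each $i$, at most $\theta$ added edges join $\{v_1,\dots,v_i\}$ to $\{v_{i+1},\dots,v_m\}$. The resulting graph has no $K_n$ minor with*
$$n>48(\theta+1)\sqrt{2k}+\sqrt{6k}+5.$$

This is a special case of their bound for almost-embeddable graphs. Indeed, each disc carries a vortex of width at most $\theta$. The bag of $v_i$ consists of $v_i$ and those earlier vertices that have an added edge to $\{v_i,\dots,v_m\}$.

**Theorem 6.6 (Rado [13]).** *For every $M$ there is $m$ such that every colouring of $[m]\times[m]$, with any number of colours, has one of four forms on some product of two $M$-element sets. It is constant, an injective function of the first coordinate, an injective function of the second coordinate, or injective.*

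### 6.2 Locating the nodes

We first show that a layout of the tube with enough nodes has nodes everywhere. Neither flatness nor rigidity is needed for this.

**Lemma 6.7.** *For all $k$ and $M\ge2k+4$ there is $m$ with the following property. Any two disjoint sets $U_1,U_2$ of $m$ nodes in a $k$-layout have $M$-element subsets $U'_1,U'_2$ such that at most $2k+2$ cells meet both subsets, and each of these cells contains both subsets.*

*Proof.* The incidence graph of nodes and cells embeds in $\Sigma$. By Euler's formula, it contains no subdivision of $K_{3,2k+3}$.

We maintain a list of cells, each containing the current sets $U_1$ and $U_2$. Initially the list is empty. Colour each pair in $U_1\times U_2$ with an unlisted cell containing both nodes, or with a blank if there is none. Pass to large subsets as in Theorem 6.6.

In each of the three non-constant cases, discarding at most one node removes all blanks. The incidence graph then contains a subdivision of $K_{M-1,M-1}$, which is impossible. So the colouring is constant. If it is blank, we stop. Otherwise we add its cell to the list and repeat.

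The list cannot reach length $2k+3$, since its cells share three nodes. Thus Theorem 6.6 is applied at most $2k+3$ times, and a sufficiently large $m$ works. ∎

**Lemma 6.8.** *For every $k$ there are $r$ and $d$ such that the following holds if $b$ and $c$ are sufficiently large in terms of $k$. Consider a $k$-layout of $T$ with at least $r$ nodes, and a vertex $x$ at distance more than $d$ from $A$. Then there are nodes $x^-,x^+$ and directed paths of length at most $d$ from $x^-$ to $x$ and from $x$ to $x^+$.*

*Proof.* Put $g=2k+2$ and $M=2^g(2gk+1)$, and take $m$ from Lemma 6.7. Let
$$s=4(k+2m),\qquad r=2s^2+2m+1,\qquad d=5r.$$

A *diamond* is a subgraph of $T^-$ induced by vertices $(y+\alpha-\alpha',\,j+\alpha+\alpha')$ with $0\le\alpha,\alpha'<r$. It is an $r\times r$ grid in which every edge increases $\alpha$ or $\alpha'$.

Starting at $x$, at most $r$ steps bring the height into $[r,h-1-r]$. At most $2r$ further steps within this range bring the time to at most $c-2r$. A diamond starts there. So $x$ reaches all vertices of some diamond within $d$ steps. In the same way, $x$ is reached within $d$ steps from all vertices of some diamond. These diamonds avoid $A$. It therefore suffices to show that every diamond $Q$ avoiding $A$ contains a node.

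Suppose that $Q$ does not. Let $\mathcal L_1$ consist of the $r$ disjoint paths of $Q$ along which $\alpha$ increases, and let $Y_1$ be the set of their first vertices. Let $\mathcal L_2$ consist of the $r$ paths along which $\alpha'$ increases, and let $Y_2$ be the set of their last vertices. Every member of $\mathcal L_1$ meets every member of $\mathcal L_2$.

There are $2m$ disjoint directed paths from $N$ to $Y_1$ in $T-A$. Otherwise Menger's theorem gives a set $Z$ of fewer than $2m$ vertices meeting all such paths. Let $X$ be the set reachable from $N$ in $T-A-Z$. Every edge leaving $X$ ends in $A\cup Z$, so $|\delta(X)|\le s$. But $X$ contains more than $2s^2$ nodes and avoids $Y_1$, contrary to Lemma 4.5. Likewise, there are $2m$ disjoint directed paths from $Y_2$ to $N$ in $T-A$.

Shorten these paths so that each contains only one node. Keep $m$ of each kind, chosen so that their sets of nodes $U_1$ and $U_2$ are disjoint. Apply Lemma 6.7.

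Consider one of the at most $g$ resulting cells. Walk along its boundary until half of one of the two sets has been seen. At least half of the other set lies in the remaining segment, and we keep only these two halves. After doing this for each cell, we have sets $U'_1,U'_2$ of size at least $2gk+1$. They lie in disjoint segments of every cell that meets both.

Let $R$ be the union of $Q$ with the paths belonging to $U'_1$ and $U'_2$. Every node in $R$ is a source or a sink of $R$. Hence every directed path from $U'_1$ to $U'_2$ in $R$ is an $N$-path.

Let $Z$ be any set of at most $gk$ vertices. It meets at most $gk$ of the paths starting in $U'_1$ and at most $gk$ members of $\mathcal L_1$. So it avoids one of these paths together with the member of $\mathcal L_1$ that continues it. Similarly, it avoids a member of $\mathcal L_2$ together with a path continuing it to $U'_2$. The two walks meet in $Q$, so $Z$ does not separate $U'_1$ from $U'_2$ in $R$.

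By Menger's theorem, there are $gk+1$ disjoint $N$-paths from $U'_1$ to $U'_2$. They are assigned to at most $g$ cells, so one cell receives $k+1$ of them. This contradicts the bound on its depth. ∎

For the rest of this subsection, fix a layout as in Lemma 6.8 and assume $c>2d+1$. Call a vertex *remote* if its distance from $A$ exceeds $d$. For each remote $x$, fix the two paths of Lemma 6.8, taking them to be trivial if $x$ is a node. Call an $N$-path of $T-A$ *short* if it has at most $2d+1$ edges.

For a remote vertex $x$, let $W_x$ be the walk from $x^-$ through $x$ to $x^+$. For an edge $e=(x,y)$ with remote ends, let $W_e$ be the walk from $x^-$ to $x$, along $e$, and from $y$ to $y^+$. These directed walks avoid $A$. They have length less than $c$, so they are paths. Each is a concatenation of zero or more short paths.

Since degrees are bounded, there is $\beta=\beta(k)$ such that every short path meets at most $\beta$ short paths, itself included. Put $\theta=2k\beta$.

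**Lemma 6.9.** *Let a cell have nodes $v_1,\dots,v_m$ in order. For each $i$, at most $\theta$ short paths assigned to it have one end in $\{v_1,\dots,v_i\}$ and the other in $\{v_{i+1},\dots,v_m\}$. In particular, a short path interlaces at most $2\theta$ short paths.*

*Proof.* Otherwise more than $k\beta$ of these paths go in the same direction. We can then choose $k+1$ disjoint ones greedily, contrary to the bound on the depth. A path interlacing one with ends $v_i$ and $v_j$ is counted at $i$ or at $j$. ∎

**Lemma 6.10.** *For every $m$ there is $m'=m'(k,m)$ with the following property. If $F\subseteq E(T)$ and at most $m$ short paths are $F$-odd, then $|F\triangle\delta(U)|\le m'$ for some $U\subseteq V(T)\setminus N$.*

*Proof.* Let $U$ be the set of remote vertices $x$ whose path to $x^+$ is $F$-odd. It contains no node.

Let $e=(x,y)$ have remote ends. The paths $W_x$ and $W_e$ share their initial part from $x^-$ to $x$. Hence $e\in F\triangle\delta(U)$ if and only if exactly one of them is $F$-odd. In that case an $F$-odd short path lies within distance $d$ of $e$.

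So every edge of $F\triangle\delta(U)$ is within distance $d$ of $A$ or of one of at most $m$ short paths. As degrees are bounded, the number of these edges is bounded in terms of $k$ and $m$. ∎

### 6.3 Proof of Theorem 6.1

Fix $k$, and take $r,d,\beta,\theta$ from Section 6.2. Choose $n$ such that $n-k$ exceeds the bound in Theorem 6.5. In particular, $K_n$ does not embed in a surface of Euler genus at most $k$. Choose $p$ such that $K_n$ embeds in $S_p$, so $p>k$. Take $w$ from Corollary 6.4 for $f=2d+k$.

In the next two claims, $b$ and $c$ are sufficiently large in terms of $k$, while $\ell\ge4b$ is arbitrary.

**Claim 6.11.** *The digraph $T(p,b,\ell,c)$ has no flat $k$-layout with at least $r$ nodes.*

*Proof.* Suppose that it has one. We build an undirected graph $G^*$ that contains the nodes and a path $P^*$ for each short path $P$, with the same ends as $P$.

Identify each cell that is not a vortex with a round disc. Draw $P^*$ as a straight chord for each short path $P$ assigned to it, and turn all crossings into vertices.

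Inside each vortex choose a smaller disc. Place copies of the nodes of the vortex on its boundary, in the same order, and join each copy to its original. For each short path $P$ assigned to the vortex, add an edge between the copies of its ends. This edge and the two joining edges form $P^*$.

By Lemma 6.9 and Theorem 6.5, $G^*$ has no $K_{n-k}$ minor. Moreover, if two short paths $P_1,P_2$ are at distance more than $k$ in $T$, then $P_1^*$ and $P_2^*$ are disjoint. This is clear if they belong to different cells or to the same vortex. In any other cell it follows from flatness.

By Lemma 4.7 and Corollary 6.4, $T$ has an $f$-fat model of $K_n$. Since $f\ge2d$, the parts within distance $d$ of a given apex vertex are contained in a set of the form $\{B_i,P_{ij}\}$. Discard at most one index for each apex vertex. We obtain an $f$-fat model of $K_{n-k}$ all of whose vertices are remote.

For a part $O$, consider the paths $W_x$ and $W_e$ for all vertices $x$ and edges $e$ of $O$. Let $O^*\subseteq G^*$ consist of their nodes and of the paths $P^*$ for all short paths $P$ contained in them.

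For $e=(x,y)$, the path $W_e$ shares the node $x^-$ with $W_x$ and the node $y^+$ with $W_y$. So $O^*$ is connected. Parts that meet have images that meet.

All paths used for $O$ lie within distance $d$ of $O$. Hence parts at distance more than $2d+k$ have disjoint images. The images therefore give a $K_{n-k}$ minor of $G^*$, a contradiction. ∎

**Claim 6.12.** *The digraph $T(p,b,\ell,c)$ has no rigid $k$-layout with at least $r$ nodes.*

*Proof.* Suppose that it has one, with skeleton $G$. We enlarge $G$ to a subgraph of $T$ that still embeds in $\Sigma$ but has face-width greater than $w$ in $S_p$. First we observe that for every $X\subseteq V(T)$,
$$\text{at most }\ 2\theta\,|\delta(X)\cap E(G)|\ \text{ short paths are $\delta(X)$-odd.}\tag{$*$}$$

Indeed, such a path has exactly one end in $X$. List the nodes of its face as in Lemma 6.9. Between its two ends there are consecutive nodes $v_i,v_{i+1}$ joined by an edge of $G$ in $\delta(X)$. Each edge of $G$ lies on two faces, and on each face it accounts for at most $\theta$ paths. This proves $(*)$.

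Say that two short paths *conflict* if they meet or interlace. Each conflicts with at most $\beta+2\theta$ short paths, itself included. Let $G'$ be obtained from $G$ by adding any set of pairwise non-conflicting short paths. Then $G'$ embeds in $\Sigma$, because each new path can be drawn in its cell.

*Condition (a) of Lemma 4.6.* We show that it holds for every such $G'$, with $q$ depending only on $k$. Suppose that $\delta(X)$ contains at most $4w$ edges of $G'$. By $(*)$ and Lemma 6.10, there is a set $U$ without nodes such that
$$|\delta(X\triangle U)|\le m'(k,8\theta w).$$
By Lemma 4.5, after possibly replacing $X$ with its complement, $X$ contains at most $q_0=2\,m'(k,8\theta w)^2$ nodes.

An added path that meets $X$ has an end in $X$ or an edge in $\delta(X)$. The added paths are disjoint, so at most $q_0+4w$ of them meet $X$. Thus (a) holds with $q=q_0+2d(q_0+4w)$.

*Choosing the paths.* Put $t=4w+4q$ and $m=4\theta t+t+1$. For each non-empty $J\subseteq[p]$, choose a set $F_J=E_J\triangle\delta(X_J)$ that contains at most $t$ edges of $G$, if there is one.

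More than $2^pm(\beta+2\theta)$ short paths are $F_J$-odd. Otherwise Lemma 6.10 would give a set $E_J\triangle\delta(X_J\triangle U)$ whose size is bounded in terms of $k$. For large $b$ and $c$, this contradicts Lemma 4.5(2).

We can therefore greedily choose $m$ short $F_J$-odd paths for each $F_J$, so that no two of all the chosen paths conflict. Add them to $G$ to obtain $G'$.

*Condition (b) of Lemma 4.6.* Suppose that $F=E_J\triangle\delta(X)$, with $J\neq\emptyset$, contains at most $t$ edges of $G'$. Then $F_J$ was defined. The cut $F\triangle F_J=\delta(X\triangle X_J)$ contains at most $2t$ edges of $G$. By $(*)$, at most $4\theta t$ short paths have different parities with respect to $F$ and $F_J$.

So at least $t+1$ of the paths chosen for $F_J$ are $F$-odd. They are disjoint and each contains an edge of $F$, a contradiction. Thus (b) holds.

By Lemma 4.6, $G'$ has face-width greater than $w$ in $S_p$. By Corollary 6.4 it has a $K_n$ minor. But $G'$ embeds in $\Sigma$, whose Euler genus is at most $k$. This is a contradiction. ∎

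*Proof of Theorem 6.1.* Given $z$, choose $b$ and $c$ large enough for Lemma 4.7 and Claims 6.11 and 6.12. Let $m$ be the largest number of edges of a member of $\mathcal H$. Choose an even $\ell\ge\max\{4b,\,4cm+6\}$, and put $D=T(p,b,\ell,c)$.

Every strong component of a butterfly minor of $D$ is itself a butterfly minor of $D$. So Lemmas 4.3 and 4.4 give (1). Definition 4.1 and Lemma 4.7 give (2) and (3). The two claims give (4).

If $\mathcal H=\{\overleftrightarrow{K}_4\}$, then Lemma 4.4 is not needed. We instead take $\ell=4b$ and then choose $c\ge4h$ sufficiently large. The additional property follows from Lemma 4.7(3). ∎

*Proof of Corollary 6.2.* Otherwise Theorem 6.1 applies to $\mathcal H$. Its properties (1), (2) and (4) give the negation of Definition 5.3. ∎

## 7 Conclusion

Surfaces, apices, vortices and separations of bounded order do not suffice to describe digraphs excluding a clique or a cross-row grid as a butterfly minor. Our examples also exclude $\overleftrightarrow{K}_8$ as a strong minor, since such a minor contains $\overleftrightarrow{K}_4$ as a butterfly minor [11].

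The formal impossibility result concerns the layouts of Section 5. Other variants are conceivable, for instance with jumps between neighbouring faces as in the weak renditions of [6]. Any such variant would still have to describe the digraphs in Theorem 6.1(1)–(3). We also leave open the exclusion of $\overleftrightarrow{K}_3$ and of transitive tournaments.

For cross-row grids, the examples suggest two possible repairs. One could allow digraphs to be glued along long tubes, which is a sum of unbounded order. Or one could describe only the part of the digraph that is reached by many disjoint paths starting and ending on the given wall. We do not know whether either change leads to a true theorem. For cliques, the last assertion of Theorem 6.1 shows that unbounded genus occurs even when every vertex shares a directed cycle with the wall.
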